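# Excluding the Isoscalar $2^{-+}$ Meson Family for the $X(2600)$ by Its Production and Decay Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $X(2600)$ has been argued not to be an isoscalar pseudotensor meson, on the basis of one quark-model level at three mixing angles. This work derives two inequalities that test the whole family. First, a sum rule in the quark pair creation model limits the $f_0(1500)\eta'$ width of any $^1D_2$ meson at this mass to about 5 MeV, for every radial wave function and flavor mixing. The BESIII yield then requires $\mathcal B(J/\psi\to\gamma X)\gtrsim 6\times10^{-3}$. Second, the numerator of the $J/\psi\to\gamma g^*g^*$ amplitude has no $2^{-+}$ component for any gluon invariant masses. The $2^{-+}$ fraction is therefore at most $11v^2/21$, where $v$ is the recoil velocity. Assuming two-gluon production and quark–hadron duality, the required rate exceeds the allowed one by a factor of about 16. At leading order the argument excludes a $2^{-+}$ state of any composition, including a glueball, by two orders of magnitude.

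## I. INTRODUCTION

The BESIII Collaboration discovered the $X(2600)$ in $J/\psi\to\gamma\pi^+\pi^-\eta'$ [1], at a mass of 2618 MeV and with a width $\Gamma_X=200\pm8^{+20}_{-17}$ MeV. The fit covered the window $W$: $2.3<m<2.85$ GeV, with $m_{\pi\pi}>1.2$ GeV. The chain through $f_0(1500)\to\pi^+\pi^-$ has the product branching fraction $(3.39\pm0.18^{+0.91}_{-0.66})\times10^{-5}$. With $\mathcal B(f_0(1500)\to\pi\pi)=(34.5\pm2.2)\%$ from the Review of Particle Physics (RPP) [2], this gives

$$
Y\equiv\mathcal B(J/\psi\to\gamma X)\,\mathcal B(X\to f_0(1500)\eta')=(1.47^{+0.41}_{-0.31})\times10^{-4}. \tag{1}
$$

Both $0^{-+}$ and $2^{-+}$ were left open. Pseudoscalar interpretations are given in Refs. [3, 4], and a $2^{-+}$ glueball is proposed in Ref. [5]. BESIII has since observed a pseudoscalar $\eta(2600)$ of compatible mass in $\psi(3686)\to\gamma\Lambda\bar\Lambda$ [6]. That analysis does not measure the spin of the $\pi^+\pi^-\eta'$ peak, and several levels may lie within one width of it.

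Following an earlier study of pseudotensor mesons [7], Wang, Tian, Li, Liu and Liu [8] calculated the $\eta_2^{(\prime)}(nD)$ states with $n\le4$. They rejected the $X(2600)$ by comparing it with the $\eta_2'(4D)$. However, their width of 171.0 MeV at a mixing angle of $30^\circ$ is only 1.5 standard deviations below the measurement. Larger angles and the $5D$ level were not examined. They also expected $f_0(1500)\eta'$ to be suppressed, but gave no rate for this mode, which the Okubo–Zweig–Iizuka (OZI) rule allows through the $q\bar q$ components of the daughters.

Here I test all levels and angles at once, without using a calculated mass or total width. An upper bound on the decay turns Eq. (1) into a lower bound on the production rate, which is then compared with an upper bound on $2^{-+}$ production.

The use of radiative rates to classify resonances follows Çakır and Farrar [9] and Close, Farrar and Li [10]. The spin-parity analysis for massless gluons is due to Billoire *et al.* [11]. Körner *et al.* [12] used the off-shell amplitude to calculate the production of weakly bound mesons. To my knowledge, the decay bound (7), the selection rule (17), the production bound (20) and their consequences for the $X(2600)$ are new.

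Section II derives the two bounds and confronts them with the data. Section III is a summary.

## II. DECAY AND PRODUCTION ANALYSIS

### A. Strong decay behavior

I use the quark pair creation (QPC) model [13] with the strengths of Ref. [8], $\gamma=6.57$ and $\gamma_s=\gamma/\sqrt3$. The color overlap cancels the conventional factor 3 in the transition operator. The flavor, Clebsch–Gordan, solid-harmonic and spin factors leave the vertex $\kappa\,\boldsymbol\sigma\cdot\mathbf p$ for a $u\bar u$ or $d\bar d$ pair, with

$$
\kappa=\gamma\,\frac1{\sqrt3}\frac1{\sqrt3}\sqrt{\frac3{4\pi}}\frac1{\sqrt2}=\frac{\gamma}{\sqrt{24\pi}}.
$$

With nonrelativistically normalized states, the width into $B=f_0(1500)$ and $C=\eta'$ at momentum $k$ is [14]

$$
\Gamma=\Phi|\mathcal M|^2,\qquad \Phi=2\pi k\,E_BE_C/m. \tag{2}
$$

All three mesons have hidden flavor, so the quarks in any one diagram have equal masses. Let $\mathbf Q$ be the initial quark momentum. Both daughters then have internal momentum $\mathbf q=\mathbf Q-\mathbf k/2$, and the pair has $\mathbf p=\mathbf q-\mathbf k/2$. The spin matrices are $1/\sqrt2$ for a singlet and $\boldsymbol\sigma\cdot\hat{\mathbf q}/\sqrt2$ for $^3P_0$. Their trace with the vertex gives the kernel

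$$
K(\mathbf Q,\mathbf k)=\frac{\kappa}{4\pi\sqrt2}\,R_B(q)R_C(q)\;\hat{\mathbf q}\cdot(\mathbf q-\mathbf k/2). \tag{3}
$$

For an initial wave function $R(Q)Y_{2\Lambda}(\hat{\mathbf Q})$, one diagram contributes the $D$-wave amplitude

$$
I[R]=\int_0^\infty Q^2dQ\,R\,K_2,\qquad K_2(Q)=2\pi\int_{-1}^1d\cos\vartheta\;P_2(\cos\vartheta)\,K,
$$

where $\vartheta$ is the angle between $\mathbf Q$ and $\mathbf k$. At fixed $k$, Parseval's identity for any complete orthonormal radial basis reads

$$
\sum_n|I[R_n]|^2=\int_0^\infty Q^2dQ\,K_2^2\equiv N. \tag{4}
$$

Thus $|I[R]|^2\le N$ for every normalized $R$, with equality for $R\propto K_2$. This use of completeness parallels the sum rules for nuclear reduced widths [15]. The addition theorem for spherical harmonics gives

$$
N=2\pi\int_{-1}^1dt\,P_2(t)\int d^3Q\,K(\mathbf Q,\mathbf k)K(\mathbf Q,\mathbf k'), \tag{5}
$$

where $|\mathbf k'|=k$ and $t=\hat{\mathbf k}\cdot\hat{\mathbf k}'$.

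Let the $(n\bar n,s\bar s)$ amplitudes be $(a_n,a_s)$ for $X$, $(f_n,f_s)$ for $B$, and $(\sin\phi,\cos\phi)$ for $\eta'$, with $\phi=39.3^\circ$ [16]. The two components of $X$ may have different radial functions. Adding the two diagrams,

$$
|\mathcal M|\le\Big(\sqrt2\,|a_nf_n|\sin\phi+\tfrac2{\sqrt3}|a_sf_s|\cos\phi\Big)\sqrt N. \tag{6}
$$

Both flavor vectors have norm at most one, so the Cauchy–Schwarz inequality yields

$$
\boxed{\;\Gamma(X\to f_0\eta')\le\max\{2\sin^2\phi,\tfrac43\cos^2\phi\}\,\Phi N\le0.81\,\Phi N\;} \tag{7}
$$

This holds for every radial excitation and mixing angle of $X$, and for every flavor composition of the scalar.

To evaluate $N$, I take the customary oscillator functions for the daughters [14] and allow the scalar to be either $1P$ or $2P$. In units of the oscillator parameter $\beta$,

$$
R_C=2\pi^{-1/4}e^{-q^2/2},\quad R_{1P}=\sqrt{\tfrac23}\,qR_C,\quad R_{2P}=\sqrt{\tfrac25}\big(\tfrac52-q^2\big)R_{1P}.
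$$

In Eq. (5), put $\mathbf d=(\mathbf k-\mathbf k')/4$, $\mathbf w=(\mathbf k+\mathbf k')/4$ and $\mathbf Q=\mathbf z+\mathbf w$. Define $y=k^2/(4\beta^2)$ and $h=y(1-t)$. Then $\mathbf d\cdot\mathbf w=0$, $d^2=h/2$ and $w^2=y-h/2$. The $1P$ integrand is $\kappa^2e^{-2z^2-h}/(3\pi^3)$ times

$$
(z^2+h-\mathbf z\cdot\mathbf w)^2-9(\mathbf z\cdot\mathbf d)^2.
$$

For $2P$ there is the further factor $\frac25[(\frac52-z^2-d^2)^2-4(\mathbf z\cdot\mathbf d)^2]$. The Gaussian moments $\langle z^{2j}\rangle=(2j+1)!!/4^j$ give the averages

$$
\begin{aligned}
G_{1P}&=\tfrac{15}{16}+\tfrac y4+\tfrac h4+h^2,\\
G_{2P}&=\tfrac{69}{128}-\tfrac h2+\tfrac{247}{160}h^2-\tfrac78h^3+\tfrac1{10}h^4+y\big(\tfrac7{32}-\tfrac7{40}h+\tfrac1{40}h^2\big).
\end{aligned}\tag{8}
$$

Restoring $\beta$,

$$
N=\frac{\sqrt2\,\kappa^2}{3\sqrt\pi\,\beta}\,g(y),\qquad g(y)=\frac12\int_{-1}^1dt\,P_2(t)\,e^{-h}G. \tag{9}
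$$

The last integral replaces each $h^j$ by $(-y)^j\varphi^{(j)}(y)$, where

$$
\varphi(y)=\frac{y^2-3y+3-e^{-2y}(y^2+3y+3)}{2y^3}.
$$

For $m=2.618$ GeV and $m_B=1.498$ GeV [1], one has $k=0.444$ GeV and $\Phi=1.757\ \mathrm{GeV}^2$. Table I lists the resulting bounds.

**TABLE I.** The bound (7) on the $f_0(1500)\eta'$ width of any isoscalar $^1D_2$ meson at 2618 MeV.

| $\beta$ (GeV) | $y$ | $10^3g_{1P}$ | $10^3g_{2P}$ | $\Gamma^{\max}_{1P}$ (MeV) | $\Gamma^{\max}_{2P}$ (MeV) |
|---|---|---|---|---|---|
| 0.3 | 0.547 | 11.5 | 11.1 | 8.3 | 8.0 |
| 0.4 | 0.308 | 7.06 | 9.45 | 3.8 | 5.1 |
| 0.5 | 0.197 | 3.86 | 5.91 | 1.7 | 2.6 |

At the standard value $\beta=0.4$ GeV, the larger entry and the measured total width imply

$$
\mathcal B(J/\psi\to\gamma X)\ge Y\,\Gamma_X/\Gamma^{\max}\simeq5.8\times10^{-3}. \tag{10}
$$

For $\beta=0.3$ GeV the lower limit is $3.5\times10^{-3}$.

Line shapes can be bounded too. Throughout the fit region, $k\le0.93$ GeV and $\Phi\le\pi km/2\le4.2\ \mathrm{GeV}^2$. For $\beta=0.4$ GeV this means $y\le1.35$, where both functions $g$ stay below 0.0121. Hence $\Gamma<16$ MeV at every point of the region. With a constant total width, the lower limit in Eq. (10) therefore cannot fall below $1.8\times10^{-3}$.

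### B. Radiative production

Consider a color-singlet $c\bar c$ pair of mass $M$ and polarization $\xi$, with no relative motion. It annihilates into two gluons, labeled 1 and 2, and a photon, labeled 3. Write $s_{ab}=k_a\cdot k_b$. Up to a constant, the amplitude for virtual gluons is [12]

$$
A=\frac{T}{(s_{12}+s_{13})(s_{12}+s_{23})(s_{13}+s_{23})},\qquad T=T_1+T_2+T_3, \tag{11}
$$

where, for $\{a,b,c\}=\{1,2,3\}$,

$$
\begin{aligned}
T_b={}&-(\epsilon_a\!\cdot\!\epsilon_c)\big[s_{ab}(\epsilon_b\!\cdot\!k_c)(\xi\!\cdot\!k_a)+s_{bc}(\epsilon_b\!\cdot\!k_a)(\xi\!\cdot\!k_c)+s_{ab}s_{bc}\,\xi\!\cdot\!\epsilon_b\big]\\
&+(\xi\!\cdot\!\epsilon_b)\big[s_{ab}(\epsilon_a\!\cdot\!k_c)(\epsilon_c\!\cdot\!k_b)+s_{bc}(\epsilon_c\!\cdot\!k_a)(\epsilon_a\!\cdot\!k_b)-s_{ac}(\epsilon_a\!\cdot\!k_b)(\epsilon_c\!\cdot\!k_b)\big].
\end{aligned}\tag{12}
$$

These are Eqs. (5) and (6) of Ref. [10].

Let the gluons have invariant masses $\mu_1,\mu_2\ge0$ and total mass $m>\mu_1+\mu_2$. In their center-of-mass frame, write

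$$
k_1=(E_1,p\mathbf u),\quad k_2=(E_2,-p\mathbf u),\quad k_3=\omega(1,\mathbf n),\quad\epsilon_3=(0,\boldsymbol\tau),\quad\xi=(\xi_0,\boldsymbol\xi),
$$

with unit vectors $\mathbf u$ and $\mathbf n$. Setting $c=\mathbf u\cdot\mathbf n$ and $s=s_{12}=E_1E_2+p^2$, one has

$$
\begin{gathered}
s_{13}=\omega(E_1-pc),\qquad s_{23}=\omega(E_2+pc),\qquad \xi\cdot k_3=-m\xi_0,\\
mE_i-s=\mu_i^2,\qquad s^2-m^2p^2=\mu_1^2\mu_2^2.
\end{gathered}\tag{13}
$$

The recoil velocity of the gluon pair is

$$
v=\frac{\omega}{m+\omega}=\frac{M^2-m^2}{M^2+m^2},
$$

which is only 0.166 at the $X(2600)$.

Decompose the rest-frame spin vector of gluon $i$ as $\mathbf e_i+\ell_i\mathbf u$, with $\mathbf e_i\perp\mathbf u$. Then

$$
\epsilon_1=(0,\mathbf e_1)+\frac{\ell_1}{\mu_1}(p,E_1\mathbf u),\qquad
\epsilon_2=(0,\mathbf e_2)+\frac{\ell_2}{\mu_2}(-p,E_2\mathbf u),
$$

and the longitudinal term is omitted for a massless gluon. For any vector $\mathbf V$, abbreviate $V_i=\mathbf e_i\cdot\mathbf V$ and $V_u=\mathbf u\cdot\mathbf V$.

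At fixed $\mathbf n$, $\boldsymbol\tau$ and $\xi$, the amplitude is a two-gluon wave function with $C=+$. Rotations act jointly on $\mathbf u$ and the spin vectors. Parity reverses $\mathbf u$ and $\ell_i$ and leaves $\mathbf e_i$ unchanged.

#### 1. The case of arbitrary gluon masses

The numerator $T$ has four polarization blocks.

*Both gluons transverse.* Here $\epsilon_1\cdot k_2=\epsilon_2\cdot k_1=0$, $\epsilon_i\cdot k_3=-\omega n_i$ and $\epsilon_3\cdot k_2=-\epsilon_3\cdot k_1=p\tau_u$. Equation (12) gives

$$
\begin{aligned}
T_{TT}={}&(\mathbf e_1\!\cdot\!\mathbf e_2)\big[p\tau_u(s_{13}\,\xi\!\cdot\!k_1-s_{23}\,\xi\!\cdot\!k_2)-s_{13}s_{23}\,\boldsymbol\xi\!\cdot\!\boldsymbol\tau\big]\\
&+s\omega\big[\omega n_1n_2\,\boldsymbol\xi\!\cdot\!\boldsymbol\tau-E_1(\tau_2\xi_1+\tau_1n_2\xi_0)-E_2(\tau_1\xi_2+\tau_2n_1\xi_0)\big]\\
&+s\omega p\big[(\tau_1n_2-\tau_2n_1)\xi_u+c(\tau_2\xi_1-\tau_1\xi_2)+\tau_u(n_1\xi_2-n_2\xi_1)\big].
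\end{aligned}\tag{14}
$$

The first line is a parity-even rotational scalar times a function of $\mathbf u$, so it contains only $P=(-1)^J$. The second line has positive parity. The last bracket is a $3\times3$ determinant, equal to $[(\mathbf e_1\times\mathbf e_2)\cdot\mathbf u]\,[(\boldsymbol\tau\times\mathbf n)\cdot\boldsymbol\xi]$, and is pure $0^-$.

*Gluon 2 longitudinal.* Take $\ell_2=1$. Now $\epsilon_1\cdot\epsilon_2=0$, and the products of $\mu_2\epsilon_2$ with $k_1$, $k_3$, $\epsilon_3$ and $\xi$ are

$$
-mp,\qquad-\omega(p+E_2c),\qquad-E_2\tau_u,\qquad-(p\xi_0+E_2\xi_u).
$$

Using Eq. (13),

$$
\begin{aligned}
\mu_2T_1&=-\omega\tau_u\big[sE_2n_1(E_2\xi_0+p\xi_u)+\mu_1^2\mu_2^2\xi_1\big],\\
\mu_2T_2&=\omega sp\,n_1\tau_u(p\xi_0+E_2\xi_u)-\omega\mu_2^2\tau_1\big[s\xi_u+(\mu_1^2c-mp)\xi_0\big],\\
\mu_2T_3&=-\omega^2\mu_2^2\,n_1(p-E_1c)\,\boldsymbol\xi\!\cdot\!\boldsymbol\tau.
\end{aligned}\tag{15}
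$$

The terms in $n_1\tau_u\xi_u$, which could carry $2^-$, cancel between the first two lines. Restoring $\ell_2$,

$$
\begin{aligned}
T_{TL}={}&\omega\mu_2p\;\ell_2\,\mathbf e_1\!\cdot\!\big[m\xi_0\boldsymbol\tau-\omega(\boldsymbol\xi\!\cdot\!\boldsymbol\tau)\mathbf n\big]\\
&+\omega\mu_2\ell_2\big[\omega E_1c\,n_1\,\boldsymbol\xi\!\cdot\!\boldsymbol\tau-\mu_1^2(\tau_u\xi_1+c\tau_1\xi_0)-s(\tau_1\xi_u+n_1\tau_u\xi_0)\big].
\end{aligned}\tag{16}
$$

The first line is a component of the vector $\ell_2\mathbf e_1$, so it has $J=1$. The second line has positive parity.

*The remaining blocks.* The $LT$ block follows by exchanging the gluons. The $LL$ block is $\ell_1\ell_2$ times a function of $\mathbf u$, so it contains only $P=(-1)^J$.

None of the four blocks contains $J^P=2^-$. If $\Pi$ denotes the projector on these quantum numbers, then

$$
\Pi\,T=0\qquad\text{for all }\mu_1,\ \mu_2,\ m. \tag{17}
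$$

This differs from the Landau–Yang zero for $1^{++}$, which gluon virtuality removes.

Pseudotensor production can thus arise only from the angular dependence of the denominator in Eq. (11). That denominator is proportional to

$$
\Delta(c)=(1-v_1c)(1+v_2c),\qquad v_i=\frac{\omega p}{s+\omega E_i}\le v,
$$

where the inequality follows from $s\ge mp$ and $E_i\ge p$. Equation (17) says that $\Pi\Delta A=0$, so $\Pi A=\Pi(1-\Delta)A$. With the norm given by the angular integral and the gluon spin sum,

$$
\|\Pi A\|^2\le\big\|\Pi(1-\Delta)^2\Pi\big\|\,\|A\|^2. \tag{18}
$$

Here $1-\Delta=(v_1-v_2)c+v_1v_2c^2$. The cross term in its square is odd in $c$ and vanishes between states of equal parity. Since $c^4\le c^2$, the operator norm in Eq. (18) is at most $[(v_1-v_2)^2+v_1^2v_2^2]\,\|\Pi c^2\Pi\|$.

Multiplication by $c^2$ conserves both gluon helicities and the projection $\Lambda$ of $\mathbf J$ on $\mathbf n$. Its restriction to $J=2$ is therefore diagonal in the helicity basis. For helicity difference $\lambda$, the eigenvalues are

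$$
\frac52\int_{-1}^1dc\;c^2\big[d^{\,2}_{\Lambda\lambda}\big]^2=\frac13+\frac{(\Lambda^2-2)(\lambda^2-2)}{21}\le\frac{11}{21}. \tag{19}
$$

Summing over photon and $J/\psi$ polarizations, the $2^{-+}$ fraction of the rate obeys

$$
\boxed{\;F_{2^{-+}}\le\frac{11}{21}\big[(v_1-v_2)^2+v_1^2v_2^2\big]\le\frac{11}{21}\,v^2\;} \tag{20}
$$

For the last step, take $v_1\ge v_2$; the bracket is at most $(v_1-v_2)^2+v_2^2\le v_1^2$. At the $X(2600)$ mass the bound is 1.5%. It survives averaging over any nonnegative distribution of gluon masses, so it covers independent fragmentation of the two gluons.

For equal masses, as in effective gluon mass models [17], $v_1=v_2$. The bound then improves to $11v^4/21$.

To convert these fractions into rates, I use $\mathcal B_0=\mathcal B(J/\psi\to\gamma gg)=(8.8\pm1.1)\%$ [2] and the Ore–Powell distribution [18]. In terms of the energy fractions $x_i$ in the $J/\psi$ frame, with $x\equiv x_3=1-m^2/M^2$,

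$$
\frac{d^2\mathcal B}{dx\,dx_1}=\frac{\mathcal B_0}{\pi^2-9}\sum_{\rm cyc}\Big(\frac{1-x_3}{x_1x_2}\Big)^2. \tag{21}
$$

The window $W$ is $0.153<x<0.448$. There $d\mathcal B/dx\simeq0.179\,x$, and the total yield is $1.6\times10^{-2}$. Integrating Eq. (20) with $v=x/(2-x)$ gives

$$
\mathcal B_{2^{-+}}(W)\lesssim
\begin{cases}3.5\times10^{-4},&\text{arbitrary gluon masses},\\ 1.9\times10^{-5},&\text{equal gluon masses}.\end{cases}\tag{22}
$$

#### 2. The case of massless gluons

This is leading-order QCD, the setting of Ref. [11]. Now $x=2v/(1+v)$, $x_{1,2}=(1\mp vc)/(1+v)$, and $\Delta$ is even in $c$. Only the last line of Eq. (14) feeds the waves $0^{-+},2^{-+},\dots$. Its contribution to $A$ is

$$
\frac{1-x}{M^2x_1x_2}\,[(\mathbf e_1\times\mathbf e_2)\cdot\mathbf u]\,[(\boldsymbol\tau\times\mathbf n)\cdot\boldsymbol\xi].
$$

Its square supplies one half of the term $[(1-x)/(x_1x_2)]^2$ in Eq. (21). To check the factor, let $x\to0$. The polarization sums of $M^4|A|^2$ are then 4 for this line and $8+4c^2$ for the rest, while the cyclic sum tends to $(12+4c^2)/8$.

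Expanding $1/(1-v^2c^2)$ in Legendre polynomials gives, for even $J$,

$$
\frac{d\mathcal B_{J^{-+}}}{dv}=\frac{2\mathcal B_0}{\pi^2-9}\,\frac{v(1-v)^2}{1+v}\,(2J+1)\,q_J^2,\qquad q_J=\frac12\int_{-1}^1\frac{P_J(c)\,dc}{1-v^2c^2}. \tag{23}
$$

Here $q_0\ge1$, whereas

$$
q_2=\sum_{j\ge1}\frac{2j\,v^{2j}}{(2j+1)(2j+3)}\le\frac{2v^2}{15(1-v^2)}.
$$

The $2^{-+}$ integrand is thus at most $\frac{8}{45}\frac{\mathcal B_0}{\pi^2-9}\,v^5/(1+v)^3$. The function $v/(1+v)^3$ increases up to $v=1/2$. For $v_0=v(m_0)\le1/2$, it follows that

$$
\mathcal B_{2^{-+}}(m>m_0)\le\frac{8\,\mathcal B_0}{225(\pi^2-9)}\,\frac{v_0^6}{(1+v_0)^3}. \tag{24}
$$

This equals $1.0\times10^{-6}$ for $m_0=2.3$ GeV and $1.6\times10^{-5}$ for $m_0=1.8$ GeV. In contrast, Eq. (23) gives a $0^{-+}$ yield of about $4\times10^{-3}$ in $W$.

### C. Comparison with the $X(2600)$

Equations (7), (17), (20) and (24) are exact within their models. To apply the production bounds, I assume that two-gluon annihilation dominates. I also assume quark–hadron duality over the 550 MeV window: a resonance cannot exceed the partonic yield with its own $J^{PC}$. Table II gives the comparison.

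**TABLE II.** Allowed $2^{-+}$ yield in $W$, and the factor by which the required yield exceeds it. Central input values are used.

| Gluon masses | Allowed yield | Any $^1D_2$ meson, Eq. (10) | Any $2^{-+}$ state, Eq. (1) |
|---|---|---|---|
| Zero | $1.0\times10^{-6}$ | $6\times10^3$ | 150 |
| Equal | $1.9\times10^{-5}$ | 300 | 8 |
| Arbitrary | $3.5\times10^{-4}$ | 16 | no exclusion |

Every $\eta_2^{(\prime)}(nD)$ assignment fails in all three rows. The smallest factor, 16, becomes 10 for $\beta=0.3$ GeV, or 5 for the least favorable line shape. The uncertainties of $Y$, $\Gamma_X$ and $\mathcal B_0$ together amount to about 30%.

The shape of the photon spectrum is not decisive for the meson assignments. Even placing the entire 8.8% at the lower edge of $W$ would allow only $3.9\times10^{-3}$, which is still below Eq. (10).

The last column uses no decay model, only $\mathcal B(X\to f_0\eta')\le1$. It therefore applies to glueballs, hybrids and tetraquarks as well. At leading order, Eq. (1) exceeds even the whole $2^{-+}$ yield above 1.8 GeV by a factor of 9. For a pseudoscalar, the observed chain takes only about 4% of the available yield.

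These conclusions have limits:

- Production omits annihilation into three or more gluons, loop corrections on the charm line, relative charm motion, and photon emission from light quarks. I have not bounded these effects. To rescue a $^1D_2$ meson at the rate (10), they would have to give this one state over a third of the total two-gluon yield in $W$.
- As in Ref. [8], the decay is OZI allowed. A direct coupling to a gluonic component of either daughter is not included.
- The exclusion of all compositions is less secure than the exclusion of mesons. The RPP lists $\mathcal B(J/\psi\to\gamma\eta_2(1870)\to\gamma\eta\pi^+\pi^-)=(6.2\pm2.4)\times10^{-4}$. If confirmed, this would show that the massless approximation fails at that lower mass. It is compatible with Eq. (20), which allows about $2.5\times10^{-3}$ in a 500 MeV window there.

## III. SUMMARY

This work has tested the pseudotensor assignment of the $X(2600)$ using its observed yield. In the QPC model, completeness bounds the $f_0(1500)\eta'$ width of every isoscalar $^1D_2$ meson and forces a radiative branching fraction of several times $10^{-3}$. In two-gluon production, an exact cancellation limits the $2^{-+}$ fraction to $11v^2/21$ for all gluon masses, which allows only $3.5\times10^{-4}$.

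Under the stated assumptions, the rejection of the $\eta_2'(4D)$ in Ref. [8] therefore extends to every radial excitation, mixing angle and binding potential. For massless or equally massive gluons, it extends to a $2^{-+}$ state of any composition. Of the two assignments considered by BESIII, only $0^{-+}$ then remains, which supports identifying the $X(2600)$ with the $\eta(2600)$. A partial wave analysis of $J/\psi\to\gamma\pi^+\pi^-\eta'$ can test this directly.
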